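\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bs}{\boldsymbol}
\renewcommand{\a}{{\alpha}}
\DeclareMathOperator\var{var}
\DeclareMathOperator\conv{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Robust bounds for max-stable risks at finite levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robust bounds derived from the spectral distribution of a random vector are
asymptotic: they apply beyond a threshold that depends on the unknown model and
on the dimension. In this work we remove this restriction for max-stable risks.
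We prove a dimension-free deviation inequality, with exact leading term, for all
monotone norms of a max-stable vector. We show that Value-at-Risk is subadditive
at the confidence level $99\%$ and above, in every dimension, for every
max-stable distribution with shape parameters at most $1/2$. For shape parameters
up to $\beta<1$ subadditivity holds from return periods of order
$(1-\beta)^{-1}\log\{e/(1-\beta)\}$ onwards, and this order is optimal. Finally,
for arbitrary marginals and any increasing failure set, we find the worst case
return period over all extreme-value copulas up to an additive logarithmic term,
whose order is again optimal.
\end{abstract}

\subjclass[2020]{Primary 60G70, 60E15, 91G70}
\keywords{Max-stable distribution, dependence uncertainty, robust bounds,
Value-at-Risk, subadditivity, deviation inequality}

\maketitle

\section{Introduction}

An assessment of multivariate tail risk by extreme value theory involves two
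errors that remain however many data are available. The model for extremal
dependence may be wrong, and the quantity of interest is replaced by its limit
at infinitely high levels. Engelke and Ivanovs~\cite{EI} address the first error
by optimizing the limit over a divergence ball of spectral distributions. Yuen,
Stoev and Cooley~\cite{YSC} optimize it under constraints on extremal
coefficients. The second error is left open, and it is pointed out in~\cite{EI}
that the bounds are only guaranteed at sufficiently high levels. What is
sufficiently high depends on the very model that is unknown. Capital requirements
and design values, however, are set at a fixed level such as $99\%$, often for a
large number of risk factors.

In this paper we consider the robust problem at a fixed level,
\begin{equation}\label{eq:problem}
 \sup_{H\in\mathcal H}\, Q_t(X_1+\dots+X_d).
\end{equation}
Here $Q_t$ is the Value-at-Risk at confidence level $e^{-1/t}$, so that $t$ is a
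return period. The losses $X_i$ have given marginals and an extreme-value copula
with spectral distribution~$H$. The ambiguity set $\mathcal H$ is arbitrary and
may contain all spectral distributions.

Our main tool concerns a max-stable vector $\bs W$ with $\a$-Fr\'echet marginals,
$\a>1$, and a monotone norm $\|\cdot\|$. It is classical that
$Q_t(\|\bs W\|)\sim r t^{1/\a}$ as $t\to\infty$, where $r$ is a spectral integral.
We show that for every $t\geq1$
\begin{equation}\label{eq:intro}
 0\leq Q_t(\|\bs W\|)-rt^{1/\a}\leq C_\a\bigl\{\e\|\bs W\|-r\,\Gamma(1-1/\a)\bigr\},
\end{equation}
with a constant that depends on $\a$ alone. Theorem~\ref{thm:dev} is more precise
and includes $\a=1$. For a portfolio with weights summing to one, the expression
in braces equals $(1-r)\Gamma(1-1/\a)$. The error is therefore proportional to the
asymptotic diversification benefit $1-r$, however small that is, and the bounds
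of~\cite{EI,YSC} carry over to finite levels uniformly over~$\mathcal H$.

When $\mathcal H$ is unrestricted, we solve~\eqref{eq:problem} exactly. For
generalized extreme value marginals with shape parameters at most $1/2$, and for
confidence levels of at least $99\%$,
\begin{equation}\label{eq:intro2}
 \max_{H}\, Q_t(X_1+\dots+X_d)=Q_t(X_1)+\dots+Q_t(X_d)
\end{equation}
in every dimension. In other words, the $100$-year return level of a sum of
jointly max-stable losses never exceeds the sum of their $100$-year return
levels. Theorem~\ref{thm:var} gives~\eqref{eq:intro2} for a larger class of
marginals. It covers all shape parameters below~$1$, with a threshold of optimal
order. Theorem~\ref{thm:sets} treats arbitrary marginals and arbitrary increasing
failure sets. It shows that the worst case return period is
$\tau-O(\log(d\tau))$, where $\tau$ is read off the convex hull of the set.

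Let us compare this with earlier work. If the copula is completely unknown, then
the worst case Value-at-Risk of a large portfolio is close to the sum of the
expected shortfalls~\cite{EPR,EWW}. For shape parameter $1/2$ this is about twice
the right hand side of~\eqref{eq:intro2}. Subadditivity at fixed levels is
classical for elliptical distributions~\cite{MFE} and for certain independent
symmetric losses~\cite{Ibr}. For integrable losses it holds at all levels only
under comonotonicity~\cite{IK}, so some threshold is needed. For extreme-value
copulas and their domains of attraction, the results known to us concern the
limit $t\to\infty$ in a fixed model;
see~\cite{BFG,ENW,DJSSV,ZLYXS} and the recent study~\cite{CCLTY}. The same is true
of the second order expansions in~\cite{YZ,Liu}. These results do not provide a
level from which subadditivity holds throughout the class, or show that such a
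level exists. The closest relatives of~\eqref{eq:intro} are the deviation
inequalities for stable vectors and Poisson functionals in~\cite{HM,BHP}. They
give the order of the tail up to a constant factor. This is not enough
for~\eqref{eq:intro2}, which is an equality for comonotone losses.

Throughout, the copula is assumed to be exactly of extreme-value type. Some
assumption of this kind is necessary, since any copula can be moved into any
domain of attraction by an arbitrarily small modification.

Section~\ref{sec:setup} introduces the notation and collects three classical
inequalities. The deviation inequality is proved in Section~\ref{sec:dev} and
applied to portfolios in Section~\ref{sec:var}. Section~\ref{sec:sets} deals with
general failure sets and with the sharpness of the bounds. Two computations are
deferred to the Appendix.

\section{Preliminaries and the setup}\label{sec:setup}

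\subsection{Max-stable distributions and Value-at-Risk}
A \emph{spectral distribution} $H$ is the law of a random vector $\bs Y$ in the
unit simplex of $\R^d$ with $\e Y_i=1/d$ for all~$i$. Let $T_1<T_2<\dots$ be the
points of a unit rate Poisson process on $(0,\infty)$, and let $\bs Y_k$ be
independent copies of~$\bs Y$, independent of this process. Then
\[
 \bs Z=\max_{k\geq1}\,d\,\bs Y_k/T_k
\]
is max-stable with $\p(Z_i\leq z)=e^{-1/z}$, and every max-stable law with these
marginals arises in this way~\cite{dHF}. Maxima and powers of vectors are
componentwise. Losses with marginal distribution functions $F_i$ have an
\emph{extreme-value copula} if they can be written as
\begin{equation}\label{eq:losses}
 X_i=h_i(Z_i),\qquad h_i(z)=F_i^{-1}(e^{-1/z}).
\end{equation}
For a random variable $X$ and $t>0$ we put
\[
 Q_t(X)=\inf\{x:\p(X\leq x)\geq e^{-1/t}\},
\]
so that $Q_t(X_i)=h_i(t)$. The level $99\%$ corresponds to
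$t=-1/\log0.99\approx99.5$.

\subsection{The largest event}\label{sec:largest}
Fix $\a\geq1$ and write $\beta=1/\a$ and $\bs W=\bs Z^\beta$. Let $\|\cdot\|$ be a
\emph{monotone} norm, that is, $\|\bs x\|\leq\|\bs y\|$ whenever $|x_i|\leq|y_i|$
for all~$i$. Define
\begin{equation}\label{eq:r}
 r=\bigl(d\,\e\|\bs Y^\beta\|^\a\bigr)^\beta .
\end{equation}
The points $(d\bs Y_k/T_k)^\beta$ form a Poisson process, and on average
$(r/u)^\a$ of them have norm above~$u$. Passing to polar coordinates and
relabeling, we may therefore assume that
\[
 \bs W=\max_{k\geq1}\bs\xi_k,\qquad \bs\xi_k=M_k\bs\Theta_k,\qquad M_k=rT_k^{-\beta},
\]
where the $\bs\Theta_k\geq\bs0$ are i.i.d., have norm one and are independent of
$(T_k)$. We think of $\bs\xi_k$ as the $k$th largest event, and put
\[
 S=\|\bs W\|,\qquad M=M_1,\qquad R=S-M\geq0,\qquad \Delta=\e R.
\]
The remainder $R$ is bounded by a multiple of $M_2$, so $\Delta<\infty$. If
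$\a>1$, then $\Delta=\e S-r\Gamma(1-\beta)$. We also need the mean norm of the
events after time~$s$,
\[
 m(s)=\e\Bigl\|\max_{k:T_k>s}\bs\xi_k\Bigr\|.
\]
By the triangle inequality,
\begin{equation}\label{eq:condmean}
 \e(R\mid\bs\xi_1)\leq m(T_1).
\end{equation}

A \emph{portfolio} is given by $S=\sum_iw_iW_i$ with $w_i\geq0$ and
$\sum_iw_i=1$. Coordinates with zero weight are dropped, so that this is a
monotone norm. For a portfolio,
\begin{equation}\label{eq:Delta}
 \Delta=(1-r)\Gamma(1-\beta)\quad\text{if }\a>1,\qquad\qquad
 r=1,\ \ \Delta\leq\log d\quad\text{if }\a=1 .
\end{equation}
The first statement follows from $\e S=\Gamma(1-\beta)$ and shows that $r\leq1$.
The second is verified in Appendix~\ref{app:entropy}.

\subsection{Three classical inequalities}
Let $F$ be a bounded functional of a Poisson process, and let $F^{(k)}$ be its
value after the $k$th point is deleted. The Poincar\'e inequality and the Mecke
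formula~\cite[Thms.\ 18.7 and 4.1]{LP} give
\begin{equation}\label{eq:poincare}
 \var F\leq\e\sum_k(F-F^{(k)})^2 .
\end{equation}
Harris' inequality states that $\e(fg)\leq\e f\,\e g$ for non-negative functions
$f,g$ of finitely many independent real variables, if $f$ is non-decreasing and
$g$ is non-increasing in each of them. Pr\'ekopa's theorem~\cite{Pre} states that
integrating out some variables of a log-concave function leaves a log-concave
function.

\section{A deviation inequality}\label{sec:dev}

In this section $\a\in[1,\bar\a]$, and constants denoted by $C,C_0,C_1$ depend
only on~$\bar\a$. For $t\geq1$ let
\[
 L(t)=\min\Bigl\{\frac{\a}{\a-1},\,1+\log t\Bigr\},\qquad
 D(t)=\Delta+\min(\Delta,r)L(t).
\]
Note that $L\geq1$, that $D(t)$ is non-decreasing and that $D(t)/t$ is
non-increasing.

\subsection{The remainder when the largest event is large}
The first lemma says that a large first event does not make the remainder large.
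Its constant is exact, as the case of $R$ proportional to $M_2$ shows. Let
$U=T_1/T_2$, which is uniform on $(0,1)$, and let $V$ be an independent gamma
variable with shape $2-\beta$ and unit scale.

\begin{lemma}\label{lem:harris}
If $g\geq0$ is non-increasing in both arguments, then
\[
 \e\{R\,g(U,T_2)\}\leq\Delta\,\e g(U,V).
\]
In particular, for $t\geq1$,
\begin{equation}\label{eq:small}
 \e(R;T_1\leq1/t)\leq\frac{\Delta}{t}\min\Bigl\{\frac{\a}{\a-1},\,2+\log t\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
We have $R=rT_2^{-\beta}\varrho$ with
\[
 \varrho=\Bigl\|U^{-\beta}\bs\Theta_1\vee
 \max_{k\geq2}\Bigl(1+\frac{T_k-T_2}{T_2}\Bigr)^{-\beta}\bs\Theta_k\Bigr\|-U^{-\beta}.
\]
Here $U$, $T_2$, the increments $(T_k-T_2)_{k\geq 2}$ and the marks are
independent. Clearly $\varrho$ is non-decreasing in~$T_2$. It is also
non-decreasing in~$U$. Indeed, for $\bs y\geq\bs0$ and $x,\epsilon\geq0$ we have
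$(x+\epsilon)\bs\Theta_1\vee\bs y\leq(x\bs\Theta_1\vee\bs y)+\epsilon\bs\Theta_1$,
and so $x\mapsto\|x\bs\Theta_1\vee\bs y\|-x$ is non-increasing. Hence
$\varphi(u,v)=\e(\varrho\mid U=u,T_2=v)$ is non-decreasing in both arguments.
Since $T_2$ has density $ve^{-v}$,
\[
 \e\{R\,g(U,T_2)\}=r\Gamma(2-\beta)\,\e\{\varphi(U,V)g(U,V)\}.
\]
For $g=1$ this equals $\Delta$, and Harris' inequality yields the first claim.

For~\eqref{eq:small} take $g$ to be the indicator of $\{uv\leq1/t\}$, so that
$\e g(U,V)=\e\min\{1,1/(tV)\}$. Now use that $\e V^{-1}=\a/(\a-1)$, and that $V$
is stochastically larger than a standard exponential variable.
\end{proof}

For $a>0$ let $S_a$ be the norm of the maximum of those $\bs\xi_k$ for which
$M_k\leq a$. These events are independent of the larger ones, so $S_a$ has the
law of $S$ given $M\leq a$. If $r=1$ and $a\geq1$, then $\p(M\leq a)\geq1/e$ and
therefore
\begin{equation}\label{eq:truncmean}
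 \e S_a\leq a+e\Delta.
\end{equation}

\begin{lemma}\label{lem:large}
If $r=1$, then $\e(R;T_1\leq1/t)\leq3D(t)/t$ for all $t\geq1$.
\end{lemma}

\begin{proof}
For $\Delta\leq1$ this follows from~\eqref{eq:small}. Let $\Delta>1$. For
$s\leq1$ we bound the events with $s<T_k<1$ by the sum of their norms and
use~\eqref{eq:truncmean}:
\[
 m(s)\leq\e S_1+\int_s^1v^{-\beta}\,\D v\leq1+e\Delta+L(1/s).
\]
Moreover, $\int_0^{1/t}L(1/s)\,\D s\leq\{1+L(t)\}/t$. By~\eqref{eq:condmean} the
expectation in question is at most
$\{2+e\Delta+L(t)\}/t\leq3\{\Delta+L(t)\}/t$.
\end{proof}

\subsection{The accumulation of small events}
Let $r=1$ and $q(a)=\p(S_a>a)$, so that
\begin{equation}\label{eq:exact}
 \p(M\leq u<S)=e^{-u^{-\a}}q(u),\qquad \p(S\leq u)=e^{-u^{-\a}}\{1-q(u)\}.
\end{equation}
Part~(ii) of the next lemma is the stopping argument of
Hoffmann-J{\o}rgensen~\cite{HJ}. Part~(iii) uses the self-bounding property of
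suprema of positive sums~\cite{BLM}.

\begin{lemma}\label{lem:q}
Let $r=1$.
\begin{itemize}
\item[(i)] For $u\geq1$ and $a>0$,
\[
 q(u)\leq C\Delta/u\qquad\text{and}\qquad
 q(u)\leq C\bigl\{u^{-1}\e(R;M>a)+\p(S_a>u/2)\bigr\}.
\]
\item[(ii)] $\p\{S_a>(2j-1)a\}\leq q(a)^j$ for all $a>0$ and $j=1,2,\dots$
\item[(iii)] $q(a)\leq3a^{-1/2}$ for $a\geq\max(16,4e\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The ratio $S_a/a$ has the law of
$\|\max_k(1+a^\a T_k)^{-\beta}\bs\Theta_k\|$, and so $q$ is non-increasing. Thus
\eqref{eq:exact} gives
\[
 \frac u2\,e^{-2^\a}q(u)\leq\int_{u/2}^u\p(M\leq v<S)\,\D v .
\]
The integral is the expected length of $[u/2,u]\cap[M,S)$. This length is always
at most~$R$. On $\{M\leq a\}$ it is at most $u/2$, and it vanishes there unless
$S_a>u/2$. Both bounds follow.

(ii) Reveal the events with $M_k\leq a$ in decreasing order of size. Stop when
the norm of their running maximum first exceeds~$a$. This happens with
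probability $q(a)$, and the norm is then at most~$2a$. By the strong Markov
property, the norm of the maximum of the remaining events is conditionally
stochastically smaller than~$S_a$. Hence
$\p(S_a>2a+y)\leq q(a)\p(S_a>y)$ for $y\geq0$, and we conclude by induction.

(iii) Put $b=\sqrt a$. Let $\bs x$ be the maximum of the events with $M_k\leq b$,
and let $\bs x^{(k)}$ be the same maximum with $\bs\xi_k$ deleted. As the norm is
monotone, there is $\bs f\geq\bs0$ with $\bs f^\top\bs x=\|\bs x\|$ and
$\bs f^\top\bs y\leq\|\bs y\|$ for all~$\bs y$. Each coordinate of $\bs x$ is
lowered by at most one of the deletions, so
\[
 \sum_k\bigl(\|\bs x\|-\|\bs x^{(k)}\|\bigr)
 \leq\sum_k\bs f^\top(\bs x-\bs x^{(k)})\leq\|\bs x\|.
\]
Every term on the left lies in $[0,b]$. Thus $\var S_b\leq b\,\e S_b$
by~\eqref{eq:poincare}, while $\e S_b\leq a/2$ by~\eqref{eq:truncmean}.
Chebyshev's inequality now yields
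\[
 q(a)\leq\p(S>a)\leq\p(M>b)+\p(S_b>a)\leq b^{-\a}+2b/a\leq3a^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The main inequality}

\begin{theorem}\label{thm:dev}
For every $\bar\a\geq1$ there is a constant $C$ such that, for all
$\a\in[1,\bar\a]$, all dimensions, all spectral distributions, all monotone norms
and all $t\geq1$,
\[
 rt^\beta\leq Q_t(\|\bs W\|)\leq rt^\beta+C\bigl\{\Delta+\min(\Delta,r)L(t)\bigr\}.
\]
\end{theorem}

\begin{proof}
The lower bound holds because $S\geq M$. For the upper bound we rescale the norm
so that $r=1$. We first show that
\begin{equation}\label{eq:key}
 q(u)\leq C_1D(u^\a)\,u^{-\a-1}\qquad\text{for }u\geq\max(1,C_0\Delta).
\end{equation}
Let $j=\lceil2\bar\a\rceil+1$, $C_0=4e(4j-2)$ and $a=u/(4j-2)$. If $a<16$, then
$u$ is bounded and~\eqref{eq:key} follows from the first bound in
Lemma~\ref{lem:q}(i). Otherwise $a\geq\max(16,4e\Delta)$, and the three parts of
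Lemma~\ref{lem:q} give
\[
 \p(S_a>u/2)\leq q(a)^j\leq\frac{C\Delta}{a}\,(3a^{-1/2})^{j-1}.
\]
This is at most a constant times $\Delta u^{-\a-1}$. By Lemma~\ref{lem:large},
$\e(R;M>a)\leq3D(a^\a)a^{-\a}$, which is at most a constant times
$D(u^\a)u^{-\a}$. The second bound in Lemma~\ref{lem:q}(i) now
proves~\eqref{eq:key}.

Take $C=\max(C_0,2C_1)$ and $u=t^\beta+CD(t)$, so that~\eqref{eq:key} applies.
The number $y=1/t-u^{-\a}$ lies in $[0,1]$ and satisfies
\[
 y\geq\frac1t\Bigl(1-\frac{t^\beta}{u}\Bigr)=\frac{CD(t)}{tu}.
\]
Since $D(u^\a)/u^\a\leq D(t)/t$, we get
$q(u)\leq C_1D(t)/(tu)\leq y/2\leq1-e^{-y}$. By~\eqref{eq:exact},
$\p(S\leq u)\geq\exp(-u^{-\a}-y)=e^{-1/t}$.
\end{proof}

\begin{remark}
The average of $Q_t(S)-rt^\beta$ over all confidence levels in $(0,1)$ is
exactly~$\Delta$. For $\a>1$ the theorem thus states that the error of the
asymptotic formula at any $t\geq1$ is at most a constant multiple of its average,
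which is~\eqref{eq:intro}.
\end{remark}

\section{Robust bounds on the Value-at-Risk of a portfolio}\label{sec:var}

In this section $\a>1$. In the first two subsections $S=\sum_iw_iW_i$ is a
portfolio. Every single risk factor has Value-at-Risk $t^\beta$, and $r=r(H)$ is
the asymptotic diversification ratio.

\subsection{Ambiguity sets of spectral distributions}

\begin{corollary}\label{cor:robust}
Let $t\geq1$ and $b=2C\,\Gamma(1-\beta)L(t)$, with $C$ from
Theorem~\ref{thm:dev}. Then
\begin{equation}\label{eq:sandwich}
 rt^\beta\leq Q_t(S)\leq rt^\beta+(1-r)b.
\end{equation}
If $t^\beta\geq b$, then for any non-empty set $\mathcal H$ of spectral
distributions, with $r^*=\sup_{\mathcal H}r(H)$,
\[
 r^*t^\beta\leq\sup_{H\in\mathcal H}Q_t(S)\leq r^*t^\beta+(1-r^*)b.
\]
The same holds with both suprema replaced by infima.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:dev} with~\eqref{eq:Delta}. For $t^\beta\geq b$ both
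sides of~\eqref{eq:sandwich} are non-decreasing in~$r$.
\end{proof}

The diversification benefit $1-Q_t(S)/t^\beta$ is thus approximated by $1-r$ with
relative error at most $bt^{-\beta}$, uniformly in the dimension, the weights and
the spectral distribution.

\begin{example}
Let $\mathcal H$ be the ball of~\cite{EI} with radius $\delta$ and dominating
measure~$\mu$. Put $X=(\sum_iw_iY_i^\beta)^\a$ and $\bs Y'=(Y_1,\dots,Y_{d-1})$,
and let $\Sigma_\mu$ denote covariance matrices under~$\mu$, assumed invertible.
By~\eqref{eq:r} and the square-root bound in~\cite{EI}, $r^*$ is at most
\[
 \hat r=\min\Biggl\{1,\;d^\beta\Biggl(\e X+
 \sqrt{\delta\,\frac{\det\Sigma_\mu(X,\bs Y')}{\det\Sigma_\mu(\bs Y')}}\,\Biggr)^{\!\beta}\Biggr\},
\]
where $\e X$ is computed in the reference model. Hence
$Q_t(S)\leq\hat rt^\beta+(1-\hat r)b$ for all models in the ball whenever
$t^\beta\geq b$.
\end{example}

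\subsection{An explicit level}\label{sec:99}
The constant in Theorem~\ref{thm:dev} has not been optimized. To reach a level
used in practice we take $\a=2$ and argue differently, by combining a convexity
property with the first two moments of~$S$. Comparing a convex quantile transform
with its tangent under a moment constraint is an idea that we borrow from the
Gaussian setting of Gozlan, Madiman, Roberto and Samson~\cite{GMRS}.

\begin{lemma}\label{lem:convex}
The function $G(\lambda)=-\log\p(S\leq\lambda^{-\beta})$ is a convex increasing
bijection of $(0,\infty)$, and $G(\lambda)\geq r^\a\lambda$.
\end{lemma}

\begin{proof}
Suppose first that the marks take finitely many values
$\bs\theta_1,\dots,\bs\theta_n\geq\bs0$, not necessarily of norm one. Then
$\bs W=\max_j(c_j/E_j)^\beta\bs\theta_j$ with constants $c_j>0$ and independent
standard exponential variables~$E_j$. The set
\[
 K=\bigl\{\bs x\in(0,\infty)^n:\|\max_j(c_j/x_j)^\beta\bs\theta_j\|\leq1\bigr\}
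\]
is convex, and $\{S\leq\lambda^{-\beta}\}=\{\bs E\in\lambda K\}$. The cone
$\{(\lambda,\bs x):\lambda>0,\ \bs x\in\lambda K\}$ is also convex, so
$\p(\bs E\in\lambda K)$ is log-concave in $\lambda$ by Pr\'ekopa's theorem.

In general, round the marks down to multiples of $2^{-n}$. The resulting norms
increase to~$S$, so their distribution functions converge everywhere and $G$ is
convex. It is finite because $\p(\max_iW_i\leq\epsilon)>0$ for all $\epsilon>0$,
and $G(0+)=0$ because $S<\infty$. Finally, $S\geq M$ gives
$G(\lambda)\geq r^\a\lambda$.
\end{proof}

For $\a=2$ we have $\e S=\sqrt\pi$ and $\Delta=\sqrt\pi(1-r)$. The second moments
of $S$ and $M$ are infinite, but the difference of the squares is integrable.

\begin{lemma}\label{lem:kappa}
If $\a=2$, then $\kappa=\e(S^2-M^2)\leq(1-r)(10r+\pi-0.84r^2)$.
\end{lemma}

\begin{proof}
Write $\kappa=2\e(MR)+\e R^2$. Since $\e U^{-1/2}=2$ and
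$\e V^{-1/2}=2/\sqrt\pi$, Lemma~\ref{lem:harris} gives
\[
 \e(MR)\leq4r(1-r),\qquad \e(M_2R)\leq2r(1-r).
\]
Given $\bs\xi_1$, the other events form a Poisson process. Deleting $\bs\xi_k$,
$k\geq2$, lowers $R$ by at most~$M_2$. These decrements sum to at most~$R$,
because coordinate $i$ is lowered by at most one deletion, and then by at most
$W_i-\xi_{1,i}$. By~\eqref{eq:poincare},
$\var(R\mid\bs\xi_1)\leq\e(M_2R\mid\bs\xi_1)$. Together
with~\eqref{eq:condmean} this yields
\[
 \e R^2\leq\e(M_2R)+\e\{m(T_1)R\},\qquad\text{so}\qquad
 \kappa\leq10r(1-r)+\e\{m(T_1)R\}.
\]

To bound $m(s)$, note that $S$ dominates both $M1_{\{T_1\leq s\}}$ and the norm
of the maximum of the events after time~$s$. These two variables are independent.
Jensen's inequality gives $\sqrt\pi\geq m(s)+\e\{(M-m(s))_+;T_1\leq s\}$, and in
particular $m(s)\leq\sqrt\pi$. Therefore
\[
 m(s)\leq\sqrt\pi-\int_0^s(rv^{-1/2}-\sqrt\pi)_+e^{-v}\,\D v .
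\]
The integrand vanishes for $v>v_0=r^2/\pi$, and $v_0<1/3$. For $v\leq v_0$ we
obtain from~\eqref{eq:small} that
$e^{-v}\,\e(R;T_1\geq v)\geq\Delta e^{-v}(1-2v)\geq\Delta(1-3v)$. Thus
\begin{align*}
 \e\{m(T_1)R\}&\leq\sqrt\pi\Delta-\Delta\int_0^{v_0}(rv^{-1/2}-\sqrt\pi)(1-3v)\,\D v\\
 &=(1-r)\Bigl\{\pi-r^2\Bigl(1-\frac{r^2}{2\pi}\Bigr)\Bigr\}.
\end{align*}
It remains to note that $1-1/(2\pi)>0.84$.
\end{proof}

\begin{prop}\label{prop:99}
If $\a=2$ and $e^{-1/t}\geq0.99$, then $Q_t(S)\leq\sqrt t$.
\end{prop}

\begin{proof}
Put $\lambda_0=-\log0.99<0.010051$. We need $G(\lambda)\leq\lambda$ for
$\lambda\leq\lambda_0$. Since $G(\lambda)/\lambda$ is non-decreasing, it is enough
to consider $\lambda_0$. Suppose that $G(\lambda_0)>\lambda_0$.

The inverse $\chi$ of $G$ is concave, and $S^{-2}$ has the law of $\chi(E)$ with
$E$ standard exponential. We have $\chi(0+)=0$ and $\chi(\lambda_0)<\lambda_0$, so
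$\chi$ has a tangent at $\lambda_0$ with slope $1-\theta$ for some
$\theta\in(0,1]$. Hence
\[
 \chi(x)\leq x\{1-y(x)\},\qquad y(x)=\theta(1-\lambda_0/x).
\]
Moreover, $\chi(x)\leq x/r^2$ by Lemma~\ref{lem:convex}. Using
$(1-y)^{-c}\geq1+cy$ for $c>0$ and $y<1$, we find
\begin{equation}\label{eq:tangent}
 \chi(x)^{-1/2}\geq x^{-1/2}\max\{r,1+y(x)/2\},\qquad
 \chi(x)^{-1}\geq x^{-1}\max\{r^2,1+y(x)\}.
\end{equation}

First, the mean of $S$ forces $\theta$ to be small. With $n=1+2(1-r)/\theta$ we
have
\[
 \max\{r,1+y(x)/2\}=1+\tfrac\theta2\{1-\min(n,\lambda_0/x)\}.
\]
Integrate the first bound in~\eqref{eq:tangent} against $e^{-x}$. As
$\e S=\sqrt\pi=\int_0^\infty x^{-1/2}e^{-x}\,\D x$, it follows that
\[
 \sqrt\pi\leq\int_0^\infty\min(n,\lambda_0/x)\,x^{-1/2}\,\D x=4\sqrt{n\lambda_0}.
\]
Thus $n>19.53$. In particular $r<1$, and $\epsilon=\theta/(1-r^2)$ satisfies
\begin{equation}\label{eq:eps}
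 0<\epsilon<0.108/(1+r).
\end{equation}

Second, a small $\theta$ forces $\kappa$ to be large. Since $S\geq M$, the value
of $\kappa$ depends only on the laws of $S$ and $M$, and
$\kappa=\int_0^\infty\{\chi(x)^{-1}-r^2/x\}e^{-x}\,\D x$. Put
$x_1=\epsilon\lambda_0/(1+\epsilon)$. The second bound in~\eqref{eq:tangent}
gives
\[
 \frac{\kappa}{1-r^2}\geq(1+\epsilon)\int_{x_1}^\infty
 \Bigl(1-\frac{x_1}{x}\Bigr)\frac{e^{-x}}{x}\,\D x .
\]
We have $\int_{x_1}^\infty x^{-1}e^{-x}\,\D x\geq\log(1/x_1)-0.5773$, the
subtracted integral is at most~$1$, and $\log(1/\lambda_0)>4.6$. Together with
Lemma~\ref{lem:kappa} this shows that
\[
 \psi(\epsilon):=(1+\epsilon)\{\log(1+1/\epsilon)+3.02\}
 \;\leq\;k(r):=\frac{10r+\pi-0.84r^2}{1+r}.
\]
The derivative $\psi'(\epsilon)=\log(1+1/\epsilon)+3.02-1/\epsilon$ is negative
on $(0,0.108]$, and $k$ is increasing on $[0,1]$. By~\eqref{eq:eps},
\begin{align*}
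 \psi(\epsilon)&>\psi(0.108)>5.92>5.90>k(0.8)\geq k(r)&&\text{if }r\leq0.8,\\
 \psi(\epsilon)&>\psi(0.06)>6.24>6.16>k(1)\geq k(r)&&\text{if }r\geq0.8.
\end{align*}
In both cases we have a contradiction.
\end{proof}

\subsection{Subadditivity}
We return to the general losses~\eqref{eq:losses}. Given $\beta$ and $t$, assume
that there are $c_i\geq0$ with
\begin{equation}\label{eq:support}
 h_i(z)\leq h_i(t)+c_i(z^\beta-t^\beta)\qquad\text{for all }z>0,\ i=1,\dots,d.
\end{equation}
This holds for every $t$ if each $h_i(z)$ is a concave function of~$z^\beta$. A
generalized extreme value distribution with shape parameter $\gamma$ has
$h(z)=\mu+\sigma(z^\gamma-1)/\gamma$, read as $\mu+\sigma\log z$ for $\gamma=0$.
Thus~\eqref{eq:support} holds for every max-stable distribution whose shape
parameters are at most~$\beta$. The marginals may all be different, and
non-negative portfolio weights can be absorbed in them.

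\begin{theorem}\label{thm:var}
There is an absolute constant $K$ with the following property. Let
$\beta\in[1/2,1)$ and $t$ satisfy~\eqref{eq:support}, and assume one of the
following:
\begin{itemize}
\item[(i)] $\beta=1/2$ and $e^{-1/t}\geq0.99$;
\item[(ii)] $t\geq K(1-\beta)^{-1}\log\{e/(1-\beta)\}$.
\end{itemize}
Then, in every dimension and for every extreme-value copula,
\[
 Q_t(X_1+\dots+X_d)\leq Q_t(X_1)+\dots+Q_t(X_d).
\]
Equality holds for the comonotone copula, so the right hand side is the exact
worst case.
\end{theorem}

\begin{proof}
Put $c=\sum_ic_i$. The case $c=0$ is trivial. Otherwise let $S$ be the portfolio
with weights $c_i/c$. By~\eqref{eq:support},
\[
 \sum_iX_i\leq\sum_ih_i(t)+c(S-t^\beta),
\]
so it suffices to show that $Q_t(S)\leq t^\beta$. In case~(i) this is
Proposition~\ref{prop:99}.

In case~(ii) put $\eta=1-\beta$, so that $\Gamma(1-\beta)\leq1/\eta$.
By~\eqref{eq:sandwich} with $\bar\a=2$ it is enough to have
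\begin{equation}\label{eq:need}
 \frac{t^\beta}{1+\log t}\geq\frac{2C}{\eta}.
\end{equation}
The left hand side increases for $t\geq e$. Thus we may take $K\geq e$ and
$t=K\ell/\eta$, where $\ell=\log(e/\eta)\in[1,1/\eta]$. Then
\[
 t^\beta\geq\sqrt K\,\eta^{2\eta}\,\ell/\eta\geq e^{-2/e}\sqrt K\,\ell/\eta,
 \qquad 1+\log t\leq(2+\log K)\ell,
\]
and~\eqref{eq:need} holds when $K$ is large enough.

The comonotone copula is the extreme-value copula with $Z_1=\dots=Z_d$, and
quantiles are additive under it.
\end{proof}

We do not claim that $99\%$ is the lowest possible level in~(i). The threshold
in~(ii), on the other hand, has the correct order; see
Proposition~\ref{prop:sharp}.

\section{Bounds for arbitrary failure sets}\label{sec:sets}

We now drop all assumptions on the marginals and on the way the losses are
aggregated. If $f$ is a measurable non-decreasing function, then the event
$f(X_1,\dots,X_d)>x$ has the form $\bs Z\in A$ for an \emph{increasing} set
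$A\subset(0,\infty)^d$. This means that $\bs z\in A$ and $\bs z'\geq\bs z$ imply
$\bs z'\in A$. Define the worst case return period $t_*(A)$ by
\[
 \sup_H\,\p(\bs Z\in A)=1-e^{-1/t_*(A)},
\]
where the supremum is over all spectral distributions. Let
\[
 \tau(A)=\inf\Bigl\{\max_iz_i:\bs z\in\conv A\Bigr\}.
\]
This is the point at which the diagonal enters the convex hull of~$A$.

\begin{theorem}\label{thm:sets}
There is an absolute constant $C$ such that, for all $d\geq2$ and all non-empty
increasing Borel sets $A$ with $\tau=\tau(A)\geq2$,
\[
 \tau-C\log(d\tau)\leq t_*(A)\leq\tau .
\]
\end{theorem}

\begin{proof}
Let $\tau'>\tau$. There are finitely many $\bs z^{(j)}\in A$ and weights
$\lambda_j>0$ summing to one with $\sum_j\lambda_j\bs z^{(j)}\leq\tau'\bs1$. Since
$A$ is increasing, we may assume equality. With independent standard exponential
variables $E_j$, the vector
\[
 \bs Z=\max_j\frac{\lambda_j\bs z^{(j)}}{\tau'E_j}
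\]
is max-stable with unit Fr\'echet marginals. It belongs to $A$ as soon as
$E_j\leq\lambda_j/\tau'$ for some~$j$, which has probability $1-e^{-1/\tau'}$.
Hence $t_*(A)\leq\tau$.

Conversely, $\conv A$ is disjoint from the open convex set
$\{\bs z\in\R^d:\max_iz_i<\tau\}$. A separating hyperplane has a non-negative
normal vector. Thus there are weights $w_i\geq0$ summing to one such that
$\bs w^\top\bs z\geq\tau$ on~$A$. Theorem~\ref{thm:dev} with $\a=1$
and~\eqref{eq:Delta} give an absolute constant $C'$ such that, for every spectral
distribution and $1\leq t\leq\tau$,
\[
 Q_t(\bs w^\top\bs Z)\leq t+C'(\log d+1+\log t)<t+3C'\log(d\tau).
\]
Take $t=\tau-3C'\log(d\tau)$. If $t\geq1$, then
$\p(\bs Z\in A)\leq\p(\bs w^\top\bs Z\geq\tau)\leq1-e^{-1/t}$, so that
$t_*(A)\geq t$. If $t<1$, then $\tau-(3C'+1)\log(d\tau)$ is negative. The claim
follows with $C=3C'+1$.
\end{proof}

The worst case probability is therefore $1/\tau$ up to a relative error of order
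$\log(d\tau)/\tau$ whenever this ratio is small. The dimension may grow almost
exponentially with the return period. Under arbitrary dependence, by contrast,
the return period for an average of unit Pareto variables can drop by a
\emph{factor} of order $\log d$; see~\cite{VW}.

\subsection{Sharpness of the bounds}
Independent risks show that the orders in our results cannot be improved.

\begin{prop}\label{prop:sharp}
Let $Z_1,\dots,Z_d$, $d\geq2$, be independent unit Fr\'echet variables with
average~$\bar Z$. There are absolute constants $c,c',K'>0$ such that the
following holds.
\begin{itemize}
\item[(i)] If $\tau\geq2$ and $\tau\geq K'\log(d\tau)$, then
\[
 \p(\bar Z>\tau)\geq1-\exp\Bigl\{-\frac1{\tau-c\log(d\tau)}\Bigr\}.
\]
\item[(ii)] If $\beta<1$ is close enough to $1$ and
$t=c'(1-\beta)^{-1}\log\{1/(1-\beta)\}$, then
\[
 Q_t(Z_1^\beta+Z_2^\beta)>Q_t(Z_1^\beta)+Q_t(Z_2^\beta).
\]
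\end{itemize}
\end{prop}

\begin{proof}
Part~(i) is a direct computation, given in Appendix~\ref{app:indep}. For~(ii) let
$d=2$ and $\tau=2^{\a-1}t$. Since $Z_1^\beta+Z_2^\beta\geq(2\bar Z)^\beta$, the
event $\bar Z>\tau$ implies $Z_1^\beta+Z_2^\beta>2t^\beta$. Take $c'=c/4$. For
$\beta$ close to~$1$, part~(i) applies and $t\geq1/(1-\beta)$, so that
\[
 \tau-t\leq2(1-\beta)t=\frac c2\log\frac1{1-\beta}<c\log(2\tau).
\]
Hence $\p(Z_1^\beta+Z_2^\beta>2t^\beta)>1-e^{-1/t}$.
\end{proof}

The set $A=\{\bs z:\sum_iz_i>d\tau\}$ has $\tau(A)=\tau$. By part~(i), both
$\log d$ and $\log\tau$ are needed in Theorem~\ref{thm:sets}. Consequently both
error terms are needed in Theorem~\ref{thm:dev}. Part~(ii) shows that the
threshold in Theorem~\ref{thm:var}(ii) is optimal up to the value of~$K$, already
for two risks.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}

\subsection{The mean remainder for tail index one}\label{app:entropy}
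Let $\a=1$ and $S=\sum_iw_iZ_i$. Then $r=d\sum_iw_i\e Y_i=1$ by~\eqref{eq:r}.
Write $\Theta_i$ for the $i$th coordinate of $\bs\Theta_1$. We have
$\Theta_i\leq1/w_i$, and $\e\Theta_i=1$ because $Z_i$ is unit Fr\'echet. As
$x\to\infty$,
\[
 \phi(x)=\e\min(1/T_1,x)=\int_0^x(1-e^{-1/s})\,\D s=\log x+c_0+o(1)
\]
for a constant~$c_0$. Since $Z_i\geq\Theta_i/T_1$, monotone convergence gives
\[
 \e(Z_i-\Theta_i/T_1)
 =\lim_{x\to\infty}\bigl[\phi(x)-\e\{\Theta_i\,\phi(x/\Theta_i);\Theta_i>0\}\bigr]
 =\e(\Theta_i\log\Theta_i)\leq\log(1/w_i).
\]
Summing with the weights $w_i$ yields
$\Delta\leq\sum_iw_i\log(1/w_i)\leq\log d$.

\subsection{Independent risks}\label{app:indep}
We prove Proposition~\ref{prop:sharp}(i). Put $u=d\tau$, so that
$\p(\max_iZ_i>u)=1-e^{-1/\tau}$. Let $\Sigma_i=\sum_{j\neq i}Z_j$. The events
\[
 B_i=\Bigl\{\max_{j\neq i}Z_j\leq u/2,\quad u-\min(\Sigma_i,u/2)<Z_i\leq u\Bigr\},
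 \qquad i=1,\dots,d,
\]
are disjoint and contained in $\{\max_iZ_i\leq u<\sum_iZ_i\}$. The first condition
in $B_i$ has probability at least $1/e$. Given this condition, $\Sigma_i$ has mean
\[
 \nu=(d-1)\,\e(Z_1\mid Z_1\leq u/2)=(d-1)\{\log u+O(1)\}
\]
and variance at most $\nu u/2$. For $K'$ large enough,
$(d/4)\log u\leq\nu\leq u/2$. As $\min(x,u/2)\geq x-x^2/(2u)$, the conditional
mean of $\min(\Sigma_i,u/2)$ is at least $\nu-\nu^2/(2u)-\nu/4\geq\nu/2$. The
density of $Z_i$ on $[u/2,u]$ is at least $1/(eu^2)$. Altogether,
\[
 \p(\bar Z>\tau)\geq1-e^{-1/\tau}+\frac{d\nu}{2e^2u^2}
 \geq1-e^{-1/\tau}+\frac{\log(d\tau)}{8e^2\tau^2}.
\]
Finally, $e^{-1/\tau}-e^{-1/(\tau-x)}\leq2x/\tau^2$ for $0\leq x\leq\tau/2$. The
claim follows with $c=1/(16e^2)$.

\end{document}
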